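# Homothets of limited capacity: the covering constant is $d^{2+o(1)}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that any $n$ points in $\mathbb R^d$ can be covered by $O(d^2\log^3 d)\,n/k$ homothets of any given convex body, each containing at most $k$ of the points. The same holds for measures. Earlier bounds were at least exponential in $d$. The exponent $2$ is optimal: the simplex can require $\Omega(d^2/\log^2 d)\,n/k$ homothets. So Rogers' bound of order $d\log d$ fails for general measures. For Euclidean balls we show that it holds for general measures, with the same leading constant. We also extend the Minkowski–Hlawka packing bound to general measures, up to a factor $O(d)$, and Dillencourt's perfect matching theorem to all dimensions.

## 1. Introduction

Throughout, $d\ge2$, $C\subset\mathbb R^d$ is a convex body, and a *homothet* is a set $x+sC$ with $s>0$. Measures are finite Borel measures, and $|\mu|=\mu(\mathbb R^d)$. All implied constants are absolute.

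Let $\gamma(C)$ be the least $\gamma$ for which both of the following hold.

* **Point sets.** For all integers $1\le k\le n$, every $n$-point set can be covered by at most $\gamma n/k$ homothets, each containing at most $k$ of the points.
* **Measures.** For every atomless $\mu$ and $0<k\le|\mu|$, every compact set can be covered by at most $\gamma|\mu|/k$ homothets, each of measure at most $k$.

For a point set, $\mu$ denotes its counting measure. Put $\gamma_d=\sup_C\gamma(C)$.

### Previous results

Solé Pi [SP] introduced this problem and its packing counterpart. Under a non-degeneracy assumption, he showed that $O_d(|\mu|/k)$ homothets suffice for covering, and that $\Omega_d(|\mu|/k)$ homothets of measure at least $k$ can be packed. These bounds lose factors that are at least exponential in $d$. For balls they also follow from the Besicovitch covering theorem, whose known constants are exponential with base larger than $2$ [FL]. Problem 1 of [SP] asks for the optimal constants.

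The known lower bound for $\gamma(C)$ comes from Lebesgue measure: it is the translative covering density of $C$ [SP]. This density is $\Omega(d)$ for the ball [CFR] and, by a recent preprint, $\Omega(d\log d)$ for some bodies [OA]. It never exceeds Rogers' bound $(1+o(1))d\ln d$ [Ro]. The concluding section of [SP] asserts that the covering constant must grow exponentially. That does not follow from this comparison, and our main theorem shows that it is false.

### New results

**Theorem 1.**
$$\Omega\!\left(\frac{d^2}{\log^2 d}\right)\le\gamma_d\le O(d^2\log^3 d).$$
*The lower bound holds for the simplex, both for generic point sets and for absolutely continuous measures, with $|\mu|/k$ arbitrarily large. For centrally symmetric $C$ we have $\gamma(C)=O(d^2\log d)$.*

This solves the covering part of Problem 1 of [SP] up to logarithmic factors. No general position assumption is needed.

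**Theorem 2.** *If $C$ is a Euclidean ball, then in both settings*
$$\bigl(d\ln d+O(d\sqrt{\ln d})\bigr)\Bigl(\frac{|\mu|}{k}+1\Bigr)$$
*balls suffice.*

For comparison, Dumer's bound for Lebesgue measure is $(\frac12+o(1))d\ln d$ [Du].

**Theorem 3.** *Let $0<k<|\mu|$, and suppose every atom of $\mu$ has mass less than $k$. Then there are at least*
$$\frac{1}{2(d+1)}\cdot\frac{\operatorname{vol}C}{\operatorname{vol}(C-C)}\cdot\frac{|\mu|}{k}$$
*homothets of $C$ with disjoint interiors, each of measure at least $k$.*

For symmetric bodies the constant is $2^{-d}/(2d+2)$. The Minkowski–Hlawka bound for Lebesgue measure is $2\operatorname{vol}C/\operatorname{vol}(C-C)$; see [Ro].

Finally, for balls and $k=2$ we obtain the exact answer. A graph is *1-tough* if it is connected and deleting any $t\ge1$ vertices leaves at most $t$ components.

**Theorem 4.** *The graph of a polytope inscribed in a sphere is 1-tough in every dimension. Consequently, any $n$ points in $\mathbb R^d$ can be covered by $\lceil n/2\rceil$ balls, each containing at most two of the points.*

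Dillencourt [Di] proved this for 3-polytopes and planar Delaunay triangulations. Padrol and Ziegler [PZ, §2] note that 1-toughness had not been extended to higher dimensions.

### Method and notation

For $v\in C$ write
$$H(p,v,s)=p+s(C-v).$$
This is the homothet of scale $s$ in which $p$ occupies the position $v$. It increases with $s$.

The upper bounds rest on one observation. Grow a homothet around a point $y$ until it has mass $k$. Each point $p$ lies on its boundary at the moment it is absorbed, so the homothet at that moment can also be grown from $p$, with $p$ on the boundary. Hence homothets grown from random points of $\mu$ cover *every* $y$ with substantial probability.

We write $B(x,r)$ and $B^\circ(x,r)$ for closed and open balls, and $B^d=B(0,1)$. The measure of an open (respectively closed) homothet is a lower (respectively upper) semicontinuous function of its parameters. In particular, the events considered below are measurable.

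## 2. From random sets to coverings

Call an open set *light* if each of its compact subsets lies in a homothet of measure at most $k$. An open homothet of measure at most $k$ is light, and so is a nested union of light sets. A finite open cover of a compact set can be shrunk to a cover by compact sets. It therefore suffices to find coverings by light sets.

In this section we assume that $B^d\subseteq C\subseteq dB^d$, and that $V\subset\partial C\cap\partial B^d$ is a finite set with
$$\min_{v\in V}\langle v,z\rangle\le-|z|/d\qquad\text{for all }z\in\mathbb R^d.\tag{1}$$

An affine map achieves this with $|V|\le d(d+3)/2$. Indeed, John's theorem [Jo] gives the two inclusions, together with at most that many contact points $v_i$ and weights $c_i>0$ satisfying $\sum c_iv_i=0$ and $\sum c_iv_i\otimes v_i=I$. If $|z|=1$ and $\min_i\langle v_i,z\rangle=-\alpha$, then
$$0\le\sum_i c_i(1-\langle v_i,z\rangle)(\alpha+\langle v_i,z\rangle)=\alpha d-1.$$
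For $C=B^d$ we can take $V=\{\pm e_1,\dots,\pm e_d\}$.

Fix $0<m\le k/2\le|\mu|/2$, and assume that all atoms of $\mu$ have mass less than $m$. Define
$$r(y)=\min\{r:\mu(B(y,r))\ge m\}.$$
Then $r(y)>0$, $\mu(B^\circ(y,r(y)))\le m$, and $r$ is bounded on bounded sets.

**Proposition 5.** *Let $0<\eta\le1$ and $\theta>0$. Suppose a random light set $U$ satisfies*
$$\Pr\bigl[B^\circ(y,\eta r(y))\subseteq U\bigr]\ge\theta\qquad\text{for every }y\in\mathbb R^d.$$
*Then every compact set $X$ can be covered by at most*
$$\frac{d\ln(1/\eta)+O(d)}{\theta}+(2|V|+4)\frac{|\mu|}{m}$$
*light sets.*

The sampling step is in the spirit of Rogers. The additional difficulty is that $\mu$ may occupy arbitrarily many scales, so the number of balls $B^\circ(y,\eta r(y))$ needed to cover $X$ is not bounded in terms of $d$, $\eta$ and $|\mu|/m$. We therefore split $X$ into two parts.

Let $\Lambda=2^\lambda$ be the least power of two with $\Lambda\ge20d^2$. Call $y$ *thin* if there is a closed ball $K_y$ of radius $r(y)/\Lambda$ such that
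$$\mu\bigl(B(y,\Lambda r(y))\setminus K_y\bigr)<m/2.\tag{2}$$
Otherwise call $y$ *thick*.

**Lemma 6.** *The thick points of $X$ can be covered by at most $8(2\lambda+3)(11/\eta)^d\,|\mu|/m$ balls of the form $B^\circ(y,\eta r(y))$.*

*Proof.* For a finite set $W$ write $B(W,s)=\bigcup_{w\in W}B(w,s)$, and put
$$\Phi(s)=\inf_W\Bigl(|W|+\frac4m\,\mu\bigl(\mathbb R^d\setminus B(W,s)\bigr)\Bigr).$$
This function is nonincreasing, and $0\le\Phi\le4|\mu|/m$.

Fix $j\in\mathbb Z$ and put $R=2^j$, $s=R/\Lambda$, $s'=8\Lambda R$ and $\Delta_j=\Phi(s)-\Phi(s')$. Let $X_j$ be the set of thick points $y\in X$ with $R\le r(y)<2R$. Let $Y_j$ be a maximal $5R$-separated subset of $X_j$, and let $Z_j$ be a maximal $5\Lambda R$-separated subset of $Y_j$.

Suppose that closed balls $G_i$ have disjoint closed $s$-neighbourhoods $G_i^+$, and that their $2s$-neighbourhoods lie in $B(Z_j,s')$. Given $W$, let $W'=(W\setminus\bigcup G_i^+)\cup Z_j$. Then $B(W',s')$ contains $B(W,s)$ and every $G_i$. So passing from $(W,s)$ to $(W',s')$ lowers the expression defining $\Phi$ by at least
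$$\sum_i b_i-|Z_j|,\qquad\text{where}\quad b_i=|W\cap G_i^+|+\frac4m\,\mu\bigl(G_i\setminus B(W,s)\bigr).$$
Only balls $B(w,s)$ with $w\in G_i^+$ can meet $G_i$. We apply this estimate twice.

* Take the balls $B(z,2\Lambda R)$, $z\in Z_j$. By thickness, each retains mass at least $m/2$ after any one ball of radius $s$ is removed. So $b_i\ge2$ for every $W$, and $\Delta_j\ge|Z_j|$.
* Take the balls $B(y,2R)$, $y\in Y_j$. Each has mass at least $m$. So $b_i\ge1$ for every $W$, and $\Delta_j\ge|Y_j|-|Z_j|$.

Hence $|Y_j|\le2\Delta_j$. Since $s'/s=2^{2\lambda+3}$, telescoping gives
$$\sum_j|Y_j|\le 8(2\lambda+3)|\mu|/m.$$
The set $X_j$ lies in $B(Y_j,5R)$. By comparing volumes, a maximal $\eta R$-separated subset of $X_j$ has at most $(1+10/\eta)^d|Y_j|$ points. The balls $B^\circ(y,\eta r(y))$ around these points cover $X_j$. ∎

**Lemma 7.** *The thin points of $X$ can be covered by at most $2(|V|+1)|\mu|/m$ light sets.*

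*Proof.* We first record a local property of $C$ at a point $v\in V$:
$$x\in C,\quad |x-v|<\frac1{8d^2},\quad 0<|z|\le\frac1{2d},\quad\langle v,z\rangle\le-\frac{|z|}{2d}\quad\Longrightarrow\quad x+z\in\operatorname{int}C.\tag{3}$$
To see this, put $z_0=z/(2d|z|)$. Then $|v+z_0|^2\le1-1/(4d^2)$, so $|x+z_0|<1$. Thus $x+z_0\in\operatorname{int}C$, and $x+z$ lies on the segment $(x,x+z_0]$.

We will divide the thin points into $|V|+1$ classes. To each thin $y$ we will assign a light set $U_y$ and a set $T_y$ with $\mu(T_y)\ge m/2$, so that:

> $(*)$ If $y,y'$ are in the same class, $r(y')\le2r(y)$ and $T_y\cap T_{y'}\ne\emptyset$, then $y'\in U_y$.

This suffices. Within a class, repeatedly choose an uncovered $y\in X$ for which $r(y)$ is at least half the supremum of $r$ over the uncovered points, and add $U_y$ to the cover. By $(*)$, the chosen sets $T_y$ are disjoint. So the process stops after at most $2|\mu|/m$ steps.

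Fix a thin $y$. Write $r=r(y)$, $\rho=r/\Lambda$ and $K=K_y=B(c,\rho)$. By (2), $\mu(K\cap B(y,r))>m/2$. In particular $|y-c|\le r+\rho$.

*Case 1: $|y-c|\le r/2$.* These points form one class. Here $K\subset B^\circ(y,r)$, so $\mu(K)\le m$ and $\mu(B(y,\Lambda r))<3m/2\le k$. Hence $U_y=y+4r\operatorname{int}C$ is light. Put $T_y=K$. The hypotheses of $(*)$ give $|y-y'|<3r$, so $y'\in U_y$.

*Case 2: $|y-c|>r/2$.* By (1), choose $v\in V$ with $\langle v,y-c\rangle\le-|y-c|/d$, and put $y$ in class $v$. For every $x\in K$ we have
$$\frac r4\le|y-x|\le2r,\qquad \langle v,y-x\rangle\le-\frac{|y-x|}{d}+2\rho\le-\frac{|y-x|}{2d}.\tag{4}$$

Let $s=8dr$, and consider the sliding homothet $H_t=H(c+tv,v,s)$ for $|t|\le2\rho$. It always lies in $B(y,\Lambda r)$. Since $B^d\subseteq C\subseteq\{x:\langle x,v\rangle\le1\}$, it misses $K$ when $t=-2\rho$ and contains $K$ when $t=2\rho$. The sets
$$\{t:\mu(K\cap\operatorname{int}H_t)\le m/2\}\quad\text{and}\quad\{t:\mu(K\cap H_t)\ge m/2\}$$
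are closed and nonempty, and they cover $[-2\rho,2\rho]$. So they have a common point $t$.

Put $U_y=\operatorname{int}H_t$ and $T_y=K\cap H_t$. By (2), $\mu(U_y)<m$, so $U_y$ is light.

To check $(*)$, take $x\in T_y\cap T_{y'}$. The homothety taking $H_t$ to $C$ sends $x$ to a point of $C$ within distance $3\rho/s<1/(8d^2)$ of $v$. By (4) applied to $y'$, the vector $z=(y'-x)/s$ satisfies the hypotheses of (3). Hence $y'\in\operatorname{int}H_t$. ∎

*Proof of Proposition 5.* Put $M=8(2\lambda+3)(11/\eta)^d$, so that $\ln M=d\ln(1/\eta)+O(d)$. Take $\lceil\theta^{-1}\ln M\rceil$ independent copies of $U$. Each ball from Lemma 6 is contained in none of them with probability at most $1/M$. So for some outcome at most $|\mu|/m$ of these balls remain. Each remaining ball lies in some light set, because $\theta>0$. Add those light sets and the sets from Lemma 7. ∎

## 3. The upper bound in Theorem 1

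**Proposition 8.** *Suppose $o\in\operatorname{int}C$ and $a\ge1$ satisfy*
$$\operatorname{vol}\bigl(C\cap(o-a(C-o))\bigr)\ge\tfrac12\operatorname{vol}C.\tag{5}$$
*Then $\gamma(C)=O(a\,d^2\log d)$.*

*Proof.* The statement is affine invariant, so we may assume that $C$ is positioned as in Section 2, with $|V|=O(d^2)$. For point sets with $k\le2$, cover each point separately. In all other cases put $m=k/2$; all atoms then have mass less than $m$.

Let $dS$ be surface measure on $\partial C$, and let $\nu(v)$ be the outer unit normal, which is defined almost everywhere. The cone measure
$$d\kappa(v)=\frac{\langle\nu(v),v-o\rangle\,dS(v)}{d\cdot\operatorname{vol}C}$$
is a probability measure on $\partial C$. For $p\in\mathbb R^d$ and $v\in\partial C$, let $U(p,v)$ be the union of those sets $\operatorname{int}H(p,v,s)$, $s>0$, that have measure at most $k$. This union is nested, so it is light.

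Choose $p\sim\mu/|\mu|$ and $v\sim\kappa$ independently, and let $\eta=1/(8d^2)$. We claim that for every $y$,
$$\Pr\bigl[B^\circ(y,\eta r(y))\subseteq U(p,v)\bigr]\ge\frac{k}{8(1+a)d\,|\mu|}.\tag{6}$$
Proposition 5 then gives the result.

To prove (6), let
$$E=\bigl(1-\tfrac1{4d}\bigr)C\;\cap\;\bigl(o-a(C-o)\bigr).$$
Since $(1-\frac1{4d})^d\ge\frac34$, condition (5) gives $\operatorname{vol}E\ge\frac14\operatorname{vol}C$. Also $B(u,\frac1{4d})\subseteq C$ for every $u\in E$. For $u\in E$ and $z\ne0$, let $v(u,z)$ be the point where the ray $\{u+tz:t>0\}$ meets $\partial C$.

*Step 1: exit points are dominated by the cone measure.* Let $u$ be uniform in $E$. We show that for every $z\neq0$ and every Borel set $A\subseteq\partial C$,
$$\Pr_u[v(u,z)\in A]\le4(1+a)d\,\kappa(A).\tag{7}$$
The map $(v,t)\mapsto v-tz$ on $\partial C\times(0,\infty)$ has Jacobian $|\langle\nu(v),z\rangle|$. If $u=v-tz\in E$, then $o-u\in a(C-o)$, and therefore
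$$0<t\langle\nu(v),z\rangle=\langle\nu(v),v-o\rangle+\langle\nu(v),o-u\rangle\le(1+a)\langle\nu(v),v-o\rangle.$$
Integrating first in $t$ gives
$$\operatorname{vol}\{u\in E:v(u,z)\in A\}\le(1+a)\int_A\langle\nu(v),v-o\rangle\,dS(v).$$
Dividing by $\operatorname{vol}E$ proves (7).

*Step 2: reversing the growth.* Fix $y$ and put $r=r(y)$. For $u\in E$ let
$$s_u=\sup\{s:\mu(\operatorname{int}H(y,u,s))\le k\}>0.$$
The closed homothet $H(y,u,s_u)$ has measure at least $k$; if $s_u=\infty$, interpret it as $\mathbb R^d$. Hence the set
$$P_u=H(y,u,s_u)\setminus B^\circ(y,r)$$
has measure at least $k-m=k/2$.

Let $p\in P_u$, and let $s\le s_u$ be the scale at which $p\in\partial H(y,u,s)$. Then $v:=u+(p-y)/s$ equals $v(u,p-y)$, and
$$H(y,u,s)=H(p,v,s).$$
The interior of this homothet has measure at most $k$, so it lies in $U(p,v)$. Since $C$ has diameter at most $2d$, we have $s\ge r/(2d)$. The homothet contains $B(y,s/(4d))$, and hence $B(y,\eta r)$. We have shown that
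$$p\in P_u\ \Longrightarrow\ v(u,p-y)\in A_p:=\{v\in\partial C:B^\circ(y,\eta r)\subseteq U(p,v)\}.$$

By Fubini's theorem and (7),
$$\frac k2\le\mathbb E_u\,\mu(P_u)=\int\Pr_u[p\in P_u]\,d\mu(p)\le4(1+a)d\int\kappa(A_p)\,d\mu(p).$$
This is (6). ∎

For a centrally symmetric body, (5) holds with $a=1$. For any body it holds with $o$ the centroid and $a=d$, which already gives $\gamma_d=O(d^3\log d)$. The sharper bound uses the following result.

**Theorem (Bizeul–Klartag [BK, Theorem 1.3]).** *There is $a=O(\log^2d)$ such that any two convex bodies $K,T\subset\mathbb R^d$ in isotropic position satisfy $\operatorname{vol}(aK\cap T)\ge0.99\operatorname{vol}T$.*

Here isotropic means that the uniform distribution on the body has mean zero and identity covariance. Put $C$ in this position by an affine map, and take $K=-C$ and $T=C$. Then (5) holds with $a=O(\log^2d)$. This proves the upper bounds in Theorem 1.

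## 4. The lower bound in Theorem 1

Since $\gamma_d\ge1$, we may assume that $d$ is large. Split the $d+1$ coordinates of $\mathbb R^{d+1}$ into blocks $I$ and $J$, of sizes $N=\lfloor(d+1)/2\rfloor$ and $M=\lceil(d+1)/2\rceil$. Each block will contribute a factor of order $d/\log d$. Put
$$\ell=\lceil\log_2d\rceil,\qquad h=\Bigl\lfloor\frac{M}{2(\ell+1)}\Bigr\rfloor,\qquad Q=\binom N\ell,\qquad\varepsilon=\frac1{2(d+1)}.$$
We work in the hyperplane $\Pi=\{x:\sum_ix_i=\ell-1\}\cong\mathbb R^d$, with the simplex $C=\{x\in\Pi:x\ge0\}$. Inequalities between vectors are coordinatewise. Every homothet of $C$ in $\Pi$ has the form $\{x\in\Pi:x\ge t\}$.

**A covering design.** There is a family $\mathcal F$ of at most $2Q/d$ subsets of $I$, each of size $2\ell$, such that every $\ell$-subset of $I$ lies in one of them.

To construct it, select each $2\ell$-subset independently with probability $(\ln d)/\binom{N-\ell}{\ell}$. The expected number selected is $Q\ln d/\binom{2\ell}{\ell}$. This is at most $Q/d$, because $\binom{2\ell}\ell\ge d^2/(2\ell+1)$. The expected number of $\ell$-sets not yet covered is at most $Q/d$. Add one set for each of them.

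**The point set.** Define the *heavy sites*
$$a_T=(\mathbf 1_T,\,0)\quad(T\subset I,\ |T|=\ell-1),\qquad b_F=\Bigl(\mathbf 1_F,\,-\frac{\ell+1}{M}\mathbf 1_J\Bigr)\quad(F\in\mathcal F).$$
For $A\subset I$ with $|A|=\ell$ and $R\subset J$ with $|R|=h$, put
$$y_{A,R}=\Bigl(\mathbf 1_A,\,-\frac1{2h}\mathbf 1_R\Bigr),$$
and call $y_{A,R}-\varepsilon\mathbf 1$ a *test site* of *type* $A$. All heavy sites and test sites lie in $\Pi$.

Let $k$ be at least the number of test sites. Place $k+1$ points of $\Pi$ near each heavy site and one point near each test site. "Near" means at $\ell_\infty$-distance less than $\varepsilon/2$, so the points can be chosen generically. Their total number $n$ satisfies
$$\frac nk\le3\left(\binom N{\ell-1}+|\mathcal F|\right)\le 3Q\left(\frac{\ell}{N-\ell+1}+\frac2d\right)=O\Bigl(\frac{Q\log d}{d}\Bigr).\tag{8}$$

**What one homothet can cover.** Let $H=\{x\in\Pi:x\ge t\}$ contain at most $k$ points, and put $t'=t+\frac\varepsilon2\mathbf 1$. Two facts are immediate.

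* No heavy site is $\ge t'$, since $H$ would then contain all $k+1$ points near it.
* If $H$ contains the test point indexed by $(A,R)$, then $t'\le y_{A,R}$.

Suppose $H$ contains test points of two types $A\ne A'$. Then $t'\le(\mathbf 1_{A\cap A'},0)\le a_T$ for any $(\ell-1)$-set $T\supseteq A\cap A'$, which is impossible. So $H$ contains test points of at most one type.

Suppose $H$ contains a test point of type $A$. Choose $F\in\mathcal F$ with $A\subset F$. Then $t'\le b_F$ on the block $I$. So there must be a coordinate $j(H)\in J$ with
$$t'_{j(H)}>-\frac{\ell+1}{M}\ge-\frac1{2h}.$$
Thus $H$ misses every test point $(A,R)$ with $j(H)\in R$.

**Counting.** Given at most $h$ homothets that contain test points of type $A$, choose $R$ containing all their coordinates $j(H)$. None of them covers the test point $(A,R)$. So each type needs more than $h$ homothets, and any cover needs at least
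$$(h+1)Q=\Omega(Qd/\log d)$$
homothets. By (8), this is $\Omega(d^2/\log^2d)\cdot n/k$.

**Large $n/k$, and measures.** Call the configuration $P$. Choose $w$ with $\sum w_i=0$ and every $|w_i|$ larger than the $\ell_\infty$-diameter of $P$. Consider the copies $P+w,\dots,P+Lw$.

If a homothet meets copies $i$ and $j\ge i+2$, then it contains all of copy $i+1$. To check this, use copy $i$ in the coordinates where $w$ is positive and copy $j$ in the others. So a homothet with at most $k$ points meets at most two copies. The lower bound therefore holds for every $L$, with the loss of a factor $2$.

The argument is unaffected by a sufficiently small perturbation of the points. It is also unaffected by spreading the unit mass of each point over a sufficiently small ball in $\Pi$ and covering the support. This completes the proof of Theorem 1. ∎

## 5. Euclidean balls: proof of Theorem 2

For balls, the growth can be reversed almost without loss. By Proposition 8 we may assume that $d$ is large. Put
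$$m=\frac{k}{\sqrt{\ln d}},\qquad\eta=\frac1{d\ln d}.$$
For point sets with $k\le\sqrt{\ln d}$, cover each point separately. In all other cases, every atom has mass less than $m$.

Let $\sigma$ be the uniform probability measure on the unit sphere. For a unit vector $u$, define two kinds of light sets.

* $U(p,u)$ is the union of the balls $B^\circ(p+su,s)$, $s>0$, of measure at most $k$.
* $U(\infty,u)$ is the union of the halfspaces $\{x:\langle x,u\rangle>t\}$ of measure at most $k$.

The second set is light because an open halfspace is a nested union of open balls. Choose $u\sim\sigma$ and, independently, $p\sim(\mu+k\delta_\infty)/(|\mu|+k)$. We claim that for every $y$,
$$\Pr\bigl[B^\circ(y,\eta r(y))\subseteq U(p,u)\bigr]\ge\frac{(k-m)(1-2\eta)^{d-1}}{|\mu|+k}.\tag{9}$$
The numerator is $k(1-O(1/\sqrt{\ln d}))$. So Proposition 5, with $|V|=2d$, gives the theorem.

To prove (9), assume $y=0$ and put $r=r(0)$ and $\rho=\eta r$. For a unit vector $w$, consider the balls
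$$G(w,s)=B((s-\rho)w,\,s),\qquad s\ge\rho.$$
They increase from $B(0,\rho)$, and their interiors exhaust the halfspace $\{x:\langle x,w\rangle>-\rho\}$. Let $W_\infty$ be the set of $w$ for which this halfspace has measure at most $k$. For $w\in W_\infty$ we have $B^\circ(0,\rho)\subseteq U(\infty,w)$.

For $w\notin W_\infty$, let $s_w$ be the largest $s$ with $\mu(\operatorname{int}G(w,s))\le k$. Then $P_w=G(w,s_w)\setminus B^\circ(0,r)$ has measure at least $k-m$. Each $p\in P_w$ lies on $\partial G(w,s)$ for some $s\in(\rho,s_w]$. Writing $G(w,s)=B(p+su,s)$, we get $B^\circ(0,\rho)\subseteq U(p,u)$.

We now determine how $u$ depends on $w$ when $p$ is fixed. With $q=p+\rho w$ we have $u=w-q/s$. The condition $|u|=1$ gives $1/s=2\langle q,w\rangle/|q|^2$. It follows that
$$-\rho u=p-\frac{|p|^2-\rho^2}{|q|^2}\,q.$$
So $-\rho u$ is the image of $-\rho w$ under the inversion with centre $p$ and squared radius $|p|^2-\rho^2$. This inversion maps $\partial B(0,\rho)$ bijectively to itself. It is conformal, with scale factor
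$$\frac{|p|^2-\rho^2}{|q|^2}\ge\frac{|p|-\rho}{|p|+\rho}\ge1-2\eta.$$
Hence, for every $p\in\mathbb R^d$,
$$\sigma\{u:B^\circ(0,\rho)\subseteq U(p,u)\}\ge(1-2\eta)^{d-1}\,\sigma\{w\notin W_\infty:p\in P_w\}.$$
Integrating over $p$, the probability in (9) is at least
$$\frac{k\,\sigma(W_\infty)+(1-2\eta)^{d-1}(k-m)\bigl(1-\sigma(W_\infty)\bigr)}{|\mu|+k}.$$
This proves (9). ∎

## 6. Packing: proof of Theorem 3

Put $D=C-C$ and
$$q=\frac{(d+1)\,k\operatorname{vol}D}{|\mu|\operatorname{vol}C}.$$
For $x\in\mathbb R^d$ and $u\in\operatorname{int}C$, let $s(x,u)$ be the least $s$ with $\mu(H(x,u,s))\ge k$. The hypotheses give $0<s(x,u)<\infty$. Choosing $x\sim\mu/|\mu|$ and, independently, $u$ uniformly in $C$ gives a random homothet $H=H(x,u,s(x,u))$ of measure at least $k$.

**Claim.** *Two independent copies of $H$ have intersecting interiors with probability at most $2q$.*

The claim implies the theorem. For some outcome, $L$ independent copies contain at most $2q\binom L2$ overlapping pairs. By Turán's theorem, at least $L/(1+2q(L-1))$ of them have disjoint interiors. Letting $L\to\infty$ gives a packing of size at least $1/(2q)$.

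*Reduction to smooth bodies.* Let $C_j\to C$ be smooth bodies of positive curvature. If $s<s_C(x,u)$, then some neighbourhood of $H(x,u,s)$ has measure less than $k$. Hence $\liminf_j s_{C_j}(x,u)\ge s_C(x,u)$. So parameters that give intersecting interiors for $C$ also do so for $C_j$ when $j$ is large. By Fatou's lemma, it suffices to prove the claim when $C$ is smooth with positive curvature.

For such $C$ we use the following standard facts [Sc, §2.5]. Let $v(\nu)\in\partial C$ be the point with outer unit normal $\nu$. Its differential $R(\nu)$ is a positive definite operator on $\nu^\perp$. The support function of $D$ is the width $h_D(\nu)=\langle\nu,v(\nu)-v(-\nu)\rangle$, and
$$\int_{\mathbb S^{d-1}}h_D(\nu)\det\bigl(R(\nu)+R(-\nu)\bigr)\,d\nu=d\cdot\operatorname{vol}D.\tag{10}$$

*Proof of the claim.* By symmetry between the two copies, it suffices to show the following for each fixed homothet $H_0$: with probability at most $q$, the homothet $H$ is at least as large as $H_0$ and their interiors meet. After applying a homothety to $\mu$, assume $H_0=C$. We must show that the relevant pairs $(x,u)$ have $(\mu\otimes\operatorname{vol})$-measure at most $(d+1)k\operatorname{vol}D$. There are two kinds of pairs.

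*Pairs for which $H(x,u,1)$ meets $C$.* Here $c=x-u$ lies in $D$. Also $\mu(c+\operatorname{int}C)\le k$, because $s(x,u)\ge1$. Substituting $c$ for $u$ and integrating first in $x\in c+\operatorname{int}C$, we see that these pairs have measure at most $k\operatorname{vol}D$.

*The remaining pairs.* The growing homothet $H(x,u,s)$ first touches $C$ at a scale $s=1/t$, where $0<t<1$ and $s<s(x,u)$. Let $\nu$ be its outer normal at the point of contact. That point is $v(-\nu)$, so
$$u=v(\nu)+t\bigl(x-v(-\nu)\bigr),\qquad H(x,u,s)=H(v(-\nu),v(\nu),s).\tag{11}$$
Let $L_\nu$ be the union of those homothets $H(v(-\nu),v(\nu),s)$, $s>0$, that have measure less than $k$. The union is nested, so $\mu(L_\nu)\le k$. By (11), $x\in L_\nu$.

For fixed $x$, the map $(\nu,t)\mapsto u$ in (11) has Jacobian
$$|\langle\nu,v(-\nu)-x\rangle|\,\det\bigl(R(\nu)+tR(-\nu)\bigr).$$
The determinant is at most $\det(R(\nu)+R(-\nu))$. Since $u\in C$, the relevant values of $t$ satisfy
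$$0\le t\,\langle\nu,v(-\nu)-x\rangle=\langle\nu,v(\nu)-u\rangle\le h_D(\nu).$$
Integrate first in $t$ and then in $x$. By (10), these pairs have measure at most
$$\int_{\mathbb S^{d-1}}\mu(L_\nu)\,h_D(\nu)\det\bigl(R(\nu)+R(-\nu)\bigr)\,d\nu\le dk\operatorname{vol}D.$$
Adding the two bounds proves the claim. ∎

## 7. Capacity two: proof of Theorem 4

We combine an idea from Biniaz's planar proof [Bi], that of passing to representatives of the components, with two known facts.

1. An independent set in the graph of an inscribed polytope of positive dimension contains at most half of the vertices. This is due to Steinitz in dimension three and to Grünbaum and Jucovič [GJ] in general; see [PZ, §2] for a proof.
2. The vertices of a polytope that lie in a closed halfspace induce a connected subgraph. Indeed, each of them has a monotone edge path to the face that maximizes the defining linear function, and the graph of that face is connected.

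Let $G$ be the graph of an inscribed polytope, and let $W$ be a nonempty set of vertices. Let $Z$ contain one vertex from each component of $G-W$. The polytope $P'=\operatorname{conv}(W\cup Z)$ is inscribed and has vertex set $W\cup Z$.

Suppose $p,q\in Z$ span an edge of $P'$. Then some closed halfspace meets $W\cup Z$ exactly in $\{p,q\}$. By Fact 2, $G$ contains a path from $p$ to $q$ in this halfspace. That path avoids $W$, a contradiction. So $Z$ is independent in the graph of $P'$, and Fact 1 gives $|Z|\le|W|$. Thus $G$ is 1-tough.

By Tutte's theorem, a 1-tough graph of even order has a perfect matching. If the order is odd, then $G-v$ has a perfect matching for every vertex $v$. Indeed, for any set $W$ of other vertices, the number of odd components of $G-v-W$ is at most $|W|+1$ and has the parity of $|W|$.

Now lift an $n$-point set $S\subset\mathbb R^d$ stereographically to $\mathbb S^d$, add the pole, and take the convex hull. In either parity, its graph has $\lfloor n/2\rfloor$ disjoint edges that avoid the pole. The endpoints of each such edge are cut off by a closed cap containing no other vertex. This cap projects to a ball containing exactly two points of $S$. If $n$ is odd, cover the remaining point by a small ball. ∎

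## 8. What remains open

The logarithmic factors in Theorem 1 are not determined. Our quadratic lower bound uses the asymmetry of the simplex, and we do not know whether centrally symmetric bodies satisfy $\gamma(C)\le d^{1+o(1)}$. For packing, we prove only a lower bound, and we do not determine the optimal exponential rate.
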